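# Temperature law of the phonon–rotation thermal resistance of molecular crystals at constant density

Claude

*Autonomous unpublished manuscript*

The Green–Kubo thermal conductivity is calculated for a three-dimensional crystal of rigid, interacting molecules whose rotation is weakly coupled to damped phonons. The phonon–rotation resistance is proved to lie between $c/T^2$ and $C/T$ at high temperatures, for molecules of any shape. For spherical tops, such as SF₆ and CCl₄, its asymptotic form is found explicitly and gives a range in which the conductivity grows linearly with $T$. This form is independent of the orientational interaction. A maximum of the rotational resistance and a minimum of the conductivity are shown to occur even for molecules with no direct orientational interaction.

## Introduction

When a molecular crystal is heated, the librations of its molecules give way to reorientations and then to almost free rotation. Purskii, Zholonko, and Konstantinov [1] found that the isochoric conductivity of SF₆, C₆H₆, and CCl₄ passes through a minimum in the course of this change. Subtracting a phonon–phonon part $W_{pp}$ from the resistance $W=1/\lambda$, they obtained a remainder $W_{pr}$ with a maximum. They attributed its decline to the loss of correlation between neighboring rotations.

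Similar growth was later found in β-N₂ [2] and cyclopentane [3]. It was ascribed to weakening correlations or weakening coupling, and the data were fitted with phonons and "diffusive" modes [2–4]. In ordered organic crystals, tunneling between phonon branches provides another contribution that grows with temperature [5].

Scattering by rotational fluctuations was calculated by Yasuda for methane [6] and by Bauernfeind, Keller, and Schröder for KCN [7]. The translation–rotation Hamiltonian is reviewed in [8]. The golden-rule rate used below belongs to this literature, where kinetic theory is taken as given. The phonon Boltzmann equation has been derived for harmonic lattices with noise [9]. For weakly coupled nonlinear cells, the Green–Kubo integral was expanded formally in [10].

Here the effect observed in [1] is derived from a microscopic model, with error estimates. The two resistances are not assumed to be additive, and $W_{pr}$ may be much larger than $W_{pp}$. To my knowledge, the error estimate, the temperature bounds, and the law (5) with its independence of the orientational interaction are new.

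## Theoretical results and discussion

### Model and main result

Boltzmann's constant, the molecular mass, and the cell volume are set to unity. A periodic cube of $N$ cells contains identical rigid molecules with displacements $u_x$, momenta $p_x$, and orientations $\Omega_x\in SO(3)$. The center of mass is fixed. The classical Hamiltonian is

$$H=\tfrac12|p|^2+\tfrac12u\cdot Du-\varepsilon\,u\cdot F+K_{\rm rot}+V_0(\Omega),\qquad F=B\,(Y(\Omega_x))_x. \tag{1}$$

Here $Y$ is a finite list of real combinations of Wigner functions of rank $l\ge1$, orthonormal in the uniform (Haar) measure. The potential $V_0$ contains the crystal field and the direct orientational interaction.

A mode $\mu=(k,s)$ has frequency $\omega_\mu$, unit eigenvector $e_\mu$, and group velocity $v_\mu$ along the heat flow. Its force is $F_\mu=e_\mu^\dagger F=\sum_x b_x\cdot Y(\Omega_x)$. Let $\beta_\mu=\sum_x|b_x|^2$ be the Haar variance of $F_\mu$, and $\beta_\mu^{(l)}$ its rank-$l$ part. An overbar denotes the zone average summed over branches. It is assumed that:

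(i) $D$, $B$, and the smooth potential $V_0$ are lattice periodic and of finite range. The site energies depend on $u$ only through differences $u_x-u_y$ of nearby sites, and $u\cdot Du$ dominates the sum of their squares. The coupling term containing $Y(\Omega_x)$ is assigned to site $x$.

(ii) The branches are nondegenerate for almost every $k$.

(iii) $\overline{v^2/\beta}<\infty$, so that the modes carrying heat are coupled to the rotation.

Other collisions are represented by Langevin baths at temperature $T$. The angular momenta experience a fixed friction $\zeta>0$. As in the relaxation-time description of phonon–phonon scattering, each mode loses energy at a rate

$$\gamma_\mu=\gamma\,r(\omega_\mu),\qquad \gamma=\varepsilon^2\alpha T,$$

where $r\ge1$ is continuous and $\alpha>0$ measures the anharmonicity. With $J$ the total energy current of (1) divided by $T$, define

$$\lambda=\frac1N\int_0^\infty\langle J(t)J\rangle\,dt,\qquad \frac1{W_{pp}}=\frac1N\sum_\mu\frac{v_\mu^2}{\gamma_\mu},\qquad W_{pr}=\frac1\lambda-W_{pp}. \tag{2}$$

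For finite $N$ the process is a confined hypoelliptic diffusion, and the integral converges.

The *kinetic limit* means $\varepsilon\to0$, $N\to\infty$, $\varepsilon^2\ln N\to0$. The sample may thus exceed any power of the mean free path. Let $\kappa(T)$ and $w(T)$ be any limit points of $\varepsilon^2\lambda$ and $W_{pr}/\varepsilon^2$. Positive constants $c,C$ are independent of $N$, $\varepsilon$, $\mu$, and, except in Lemma 2, of $T$ and $\alpha$.

For spherical tops define

$$g_\mu=\sum_l\frac{\beta_\mu^{(l)}}{2l+1}\sum_{j\ge0}p_{lj}\frac{\zeta(\nu+2j)}{\zeta^2(\nu+2j)^2+\omega_\mu^2},\qquad p_{lj}=\frac{\Gamma(\frac{\nu+3}2)^2\,[(\frac\nu2)_j]^2}{\Gamma(\frac32)\,j!\,\Gamma(\nu+j+\frac32)}. \tag{3}$$

Here $\nu>0$ solves $\nu(\nu+1)=2l(l+1)$ (see Table), $(\cdot)_j$ is the rising factorial, and $\sum_jp_{lj}=1$.

**Theorem.** *Assume (i)–(iii).*

*1. There is a temperature $T_1$, independent of $\alpha$, such that for $T\ge T_1$*

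$$\frac c{T^2}\le w\le\frac CT,\qquad \frac c{\alpha T+1/T}\le\kappa\le CT^2. \tag{4}$$

*2. For spherical tops, as $T\to\infty$, uniformly in $\alpha$ and for every $V_0$,*

$$w=\frac{\Phi(\alpha T^2)}T\,(1+o(1)),\qquad \Phi(y)=\Big[\,\overline{v^2/(yr+g)}\,\Big]^{-1}-\frac y{\overline{v^2/r}}. \tag{5}$$

*The function $\Phi$ is nondecreasing from $1/\overline{v^2/g}>0$ to $\overline{gv^2/r^2}\big/(\overline{v^2/r})^2$. In particular, $\kappa\simeq T\,\overline{v^2/g}$ for $T_1\ll T\ll\alpha^{-1/2}$.*

*3. Suppose also that the coupling is stationary in the ground states:*

$$V_0-\min V_0\ge c\sum_x|\nabla Y(\Omega_x)|^2. \tag{6}$$

*Then $w\le CT\ln(1/T)$ for $T\le1/2$, so $w$ passes through a maximum. For small $\alpha$, $\kappa$ passes through a minimum and then grows by a factor of at least $c\alpha^{-1/2}$.*

**Table.** Lowest rank allowed by molecular symmetry and the corresponding exponent in (3).

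| Molecule | $l$ | $\nu$ |
|---|---|---|
| CCl₄ | 3 | $(\sqrt{97}-1)/2\approx4.42$ |
| SF₆ | 4 | $(\sqrt{161}-1)/2\approx5.84$ |

### Separation of the variables

Put $\xi=D^{1/2}(u-\varepsilon D^{-1}F)/\sqrt T$ and $\eta=p/\sqrt T$. Let $\ell_x$ be the body-frame angular velocity, normalized so that $K_{\rm rot}=T|\ell|^2/2$. Gradients in $\Omega$ refer to the metric of the inertia tensor. In equilibrium $\xi,\eta,\ell$ are independent standard Gaussian variables, and the orientations have the independent weight $e^{-V/T}$, where

$$V=V_0-\tfrac12\varepsilon^2F\cdot D^{-1}F.$$

Norms and scalar products refer to this Gibbs measure.

By (i), $D^{-1/2}B$ is bounded. The symbol of the elastic interaction $B^TD^{-1}B$ has $j$th derivatives of order $|k|^{-j}$. Each of the $O(\ln N)$ dyadic shells in $k$ therefore contributes $O(1)$ to its absolute row sums. For $\varepsilon^2\ln N\le1$ it follows that

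$$\operatorname{osc}_xV,\quad|\nabla_xV|,\quad\|\nabla^2V\|_{\rm op}\ \le V_*, \tag{7}$$

with a fixed $V_*$. Here $\operatorname{osc}_x$ is the oscillation in $\Omega_x$ alone.

The equations of motion have the generator $L=L_{ph}+L_R+\varepsilon M$, with the following parts.

- The damped phonons obey $L_{ph}a_\mu=-(i\omega_\mu+\gamma_\mu/2)a_\mu$, where $a_\mu=e_\mu^\dagger(\xi+i\eta)/\sqrt2$. This Ornstein–Uhlenbeck operator specifies the phonon bath. It is diagonal on Wick monomials in $a_\mu,a_\mu^*$, whose order will be called the *degree*.
- The rotors obey $L_R=\mathcal A-\zeta\mathcal N$. Here $\mathcal A$ is their Liouville operator in the potential $V$, $\mathcal N=\partial_\ell^\dagger\cdot\partial_\ell$, and $\partial_\ell^\dagger=\ell-\partial_\ell$.
- The coupling adds $-\varepsilon q\ell$ to $\dot\xi$ and $\varepsilon q^T\xi$ to $\dot\ell$, where $q(\Omega)=D^{-1/2}\nabla F$ has bounded operator norm. Thus

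$$M=M_++M_-,\qquad M_+=\partial_\xi^\dagger\cdot q\,\partial_\ell,\qquad M_-=-M_+^\dagger. \tag{8}$$

The operators $M_\pm$ change the degree by $\pm1$.

Let $P$ average over $(\Omega,\ell)$, let $Q=1-P$, and let $\Pi$ average over $\ell$ only. With $\mathcal L=-\Delta+T^{-1}\nabla V\cdot\nabla$, a function $\varphi(\Omega)$ satisfies

$$\mathcal A\varphi=\sqrt T\,\ell\cdot\nabla\varphi,\qquad \mathcal A^2\varphi=T\,[(\ell\ell-1):\nabla^2\varphi-\mathcal L\varphi]. \tag{9}$$

### Relaxation of the rotors

**Lemma 1.** *There are $T_1\ge1$ and $m,\tau>0$ such that, for all $N$ and $T\ge T_1$, $\mathcal L$ has a spectral gap of at least $m$ and $\|e^{tL_R}Q\|\le2e^{-t/\tau}$.*

*Proof.* The first step is the Helffer–Ledoux argument [11]. Let $m_0$ be the gap of $-\Delta$ on $SO(3)$. By (7), the conditional measure of one molecule has a gap of at least $m_0e^{-V_*/T}$. Write $\mathcal L=\sum_x\mathcal L_x$. For $x\ne y$, integration by parts gives

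$$\langle\mathcal L_x\varphi,\mathcal L_y\varphi\rangle=\|\nabla_x\nabla_y\varphi\|^2+T^{-1}\langle\nabla_x\varphi,\nabla^2_{xy}V\,\nabla_y\varphi\rangle .$$

Summing over all pairs gives $\|\mathcal L\varphi\|^2\ge(m_0e^{-V_*/T}-2V_*/T)\|\nabla\varphi\|^2$. Choose $T_1$ so that the bracket is at least $m=m_0/2$.

The second step follows [12]. Measure time in units of $T^{-1/2}$, and put $\hat{\mathcal A}=\mathcal A/\sqrt T$ and $\zeta'=\zeta/\sqrt T$. The operator $U=(1+\mathcal L)^{-1}(\hat{\mathcal A}\Pi)^\dagger$ satisfies

$$U=\Pi U(1-\Pi),\qquad\|U\|\le\tfrac12,\qquad\|\hat{\mathcal A}U\|\le1,\qquad U\mathcal N=U.$$

Bochner's identity and (7) give $\|\nabla^2\varphi\|\le C\|(1+\mathcal L)\varphi\|$. By (9), $U\hat{\mathcal A}(1-\Pi)$ is therefore bounded.

For a real solution $f$ with zero mean, put $x_0=\|\Pi f\|$, $x_1=\|(1-\Pi)f\|$, and $E=\frac12\|f\|^2-\delta\langle Uf,f\rangle$. Then

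$$\dot E\le-(\zeta'-\delta)x_1^2-\frac{\delta m}{1+m}x_0^2+C\delta x_0x_1 .$$

Taking $\delta=c\zeta'\le1$ with small $c$ gives $\dot E\le-c\zeta'E$ and $\frac14\|f\|^2\le E\le\frac34\|f\|^2$. In the original time the decay rate is independent of $T$. ∎

Consequently $\|(z-L_R)^{-1}Q\|\le2\tau$ for $\operatorname{Re}z\ge0$. The golden-rule damping of mode $\mu$ is $\varepsilon^2G_\mu$, where

$$G_\mu=T^{-1}\operatorname{Re}\langle QF_\mu,(-i\omega_\mu-L_R)^{-1}QF_\mu\rangle. \tag{10}$$

### The conductivity

Let $\Delta_k$ be the smallest spacing in the list $\pm\omega_s(k)$. Set it to zero at the at most eight points with $k=-k$.

**Lemma 2.** *For $T\ge T_1$ and $\varepsilon^2\ln N\le1$, $\varepsilon\le 1$,*

$$\Big|\lambda-\frac1N\sum_\mu\frac{v_\mu^2}{\gamma_\mu+\varepsilon^2G_\mu}\Big|\le\frac CN\sum_k\frac1{\gamma+\Delta_k}. \tag{11}$$

*By (ii), the right side is $o(\varepsilon^{-2})$ in the kinetic limit.*

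*Proof.* Introduce the dissipation norm

$$\|\varphi\|_+^2=-\operatorname{Re}\langle\varphi,L\varphi\rangle\ge\tfrac\gamma2\|\partial_\xi\varphi\|^2+\zeta\|\partial_\ell\varphi\|^2,$$

and let $\|\cdot\|_-$ be its dual. If $-Lh=\rho$, then $\|h\|_+\le\|\rho\|_-$. For $\varphi$ of degree $n\le2$, Eq. (8) gives

$$\|M_-\varphi\|_-\le C\|\varphi\|,\qquad\|M_+\varphi\|_-\le C\gamma^{-1/2}\|\varphi\|_+,\qquad\|M_+\varphi\|\le C\|\varphi\|_+. \tag{12}$$

Also $\|M_-\varphi\|\le C\|\varphi\|$ if $\varphi$ does not depend on $\ell$. Let $R=(-L_{ph}-L_R)^{-1}Q$. Lemma 1, applied to each Wick monomial, and the identity $\|R\varphi\|_+^2=\operatorname{Re}\langle R\varphi,\varphi\rangle$ give

$$\|R\varphi\|+\|R\varphi\|_+\le C\|\varphi\|. \tag{13}$$

By (i), the current splits as $J=J_0+\varepsilon J_1+J_2$.

- $J_0$ is the harmonic current, bilinear in $\xi$ and $\eta$. With $n_\mu=|a_\mu|^2-1$, one has $\langle J_0,n_\mu\rangle=v_\mu$ [13].
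- $J_1$ is a bounded bilinear form in $\eta$ and $Y$, of degree 1.
- $J_2$ is the current through $V_0$. It is linear in $\ell$ and of degree 0.

Each has norm $O(\sqrt N)$, and $\|\varepsilon J_1+J_2\|_-=O(\sqrt N)$.

*Approximate solution.* On functions of degree 2 that do not depend on the rotors, define $K=-L_{ph}-\varepsilon^2PM_+RM_-$. Since $M_+=-M_-^\dagger$, we have $\operatorname{Re}\langle\varphi,K\varphi\rangle\ge\gamma\|\varphi\|^2$. Put

$$f_0=K^{-1}J_0,\qquad f_1=\varepsilon RM_-f_0,\qquad f_2=\varepsilon RM_+f_1,\qquad f=f_0+f_1+f_2.$$

Their degrees are 2, 1, 2. Since $\gamma=\varepsilon^2\alpha T$, Eqs. (12) and (13) give

$$\|f_0\|\le C\varepsilon^{-2}\sqrt N,\qquad\|f_1\|+\|f_1\|_+\le C\varepsilon^{-1}\sqrt N,\qquad\|f_2\|+\|f_2\|_+\le C\sqrt N.$$

Using $M_+f_0=0$ and $PM_-f_0=0$, direct substitution yields

$$-Lf=J-\rho,\qquad\rho=\varepsilon M_-f_1+\varepsilon Mf_2+\varepsilon J_1+J_2.$$

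By (12), $\|\rho\|_-\le C\sqrt N$.

Let $\Theta$ reverse $\eta$ and $\ell$, so that $\Theta L\Theta=L^\dagger$ and $\Theta J=-J$. With $h=(-L)^{-1}\rho$, one obtains the exact identity

$$N\lambda=\langle J,f\rangle-\langle\Theta f,\rho\rangle-\langle\Theta h,\rho\rangle.$$

The last term is at most $\|\rho\|_-^2=O(N)$. Since $\rho$ has no part of degree 2, the middle term involves only $\langle\Theta f_1,\varepsilon M_-f_2+\varepsilon J_1\rangle=O(N)$. Finally, $Pf_2=0$ gives $\langle J,f\rangle=\langle J_0,f_0\rangle+\varepsilon\langle J_1,f_1\rangle$. Hence

$$N\lambda=\langle J_0,K^{-1}J_0\rangle+O(N). \tag{14}$$

*Evaluation.* The operator $K$ changes one factor of a quadratic monomial at a time and preserves its wave vector. The problem therefore splits into blocks $\{k,-k\}$ of bounded dimension, in each of which $J_0$ has bounded norm.

In a block, $K$ is the undamped phonon generator, with reversed sign, plus a term of norm $O(\gamma)$. If $\Delta_k>0$, the kernel of the undamped generator is spanned by the $n_\mu$, and its other eigenvalues have modulus at least $\Delta_k$. The compression of $K$ to the kernel is diagonal, because changing one factor cannot turn $n_\mu$ into a different $n_{\mu'}$.

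We have $Ma_\mu=-\sigma_\mu/\sqrt2$ with $\sigma_\mu=e_\mu^\dagger q\ell=L_RF_\mu/(\omega_\mu\sqrt T)$. The diagonal element is thus

$$\gamma_\mu+\varepsilon^2\operatorname{Re}\langle\sigma_\mu,(\gamma_\mu/2-i\omega_\mu-L_R)^{-1}\sigma_\mu\rangle.$$

Dropping $\gamma_\mu/2$ from the resolvent changes it by $O(\varepsilon^2\gamma)$, which changes $\lambda$ by $O(1)$. Since $L_R^\dagger F_\mu=-L_RF_\mu$,

$$\langle L_RF_\mu,(z-L_R)^{-1}L_RF_\mu\rangle=z\|QF_\mu\|^2-z^2\langle QF_\mu,(z-L_R)^{-1}QF_\mu\rangle.$$

At $z=-i\omega_\mu$ this turns the diagonal element into $\gamma_\mu+\varepsilon^2G_\mu$.

The solution in a block has norm $O(1/\gamma)$. The equation then shows that its part outside the kernel is $O(1/\Delta_k)$. Projecting the equation on the kernel shows that the remaining part differs from the diagonal solution by $O(1/\Delta_k)$. The error per block is therefore at most $C\min(\gamma^{-1},\Delta_k^{-1})$. Together with (14), this proves (11). ∎

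### Temperature dependence of the scattering

**Lemma 3.** *For $T\ge T_1$:*

*(a) $c\beta_\mu/T^2\le G_\mu\le C\beta_\mu/T$.*

*(b) $|TG_\mu-TG^0_\mu|\le C\beta_\mu/\sqrt T$, where $G^0_\mu$ is the value of (10) for independent molecules with $V=0$.*

*(c) For spherical tops, $TG_\mu^0=g_\mu+o(1)\beta_\mu$ as $T\to\infty$, uniformly in $\mu$.*

*Proof.* Drop the index $\mu$. Put $z=-i\omega$ and $h=(z-L_R)^{-1}QF$, so that $TG=\zeta\|\partial_\ell h\|^2$.

By (7), the distribution of any one orientation has density $1+O(1/T)$ and is bounded above and below. For vector fields $t_x(\Omega_x)$, Eq. (7) and the gap of $\mathcal L$ give

$$m\operatorname{Var}\sum_x\nabla_xV\cdot t_x\le\Big\|\nabla\sum_x\nabla_xV\cdot t_x\Big\|^2\le C\sum_x(\|t_x\|^2+\|\nabla t_x\|^2). \tag{15}$$

(a) Lemma 1 gives $\|QF\|^2\le C\beta$ and hence the upper bound. For the lower bound, pair the equation for $h$ with $\mathcal AF$ and with $\mathcal LF$:

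$$0=(z+\zeta)\langle\mathcal AF,h\rangle+\langle\mathcal A^2F,h\rangle,\qquad\|\nabla F\|^2=z\langle\mathcal LF,h\rangle+\langle\mathcal A\mathcal LF,h\rangle.$$

Any $\psi$ with $\Pi\psi=0$ obeys $|\langle\psi,h\rangle|\le\|\psi\|\,\|\partial_\ell h\|$. The first identity and (9) therefore give $|\langle\mathcal LF,h\rangle|\le C\sqrt\beta\,\|\partial_\ell h\|$. By (15), $\|\nabla\mathcal LF\|\le C\sqrt\beta$. The second identity now gives

$$c\beta\le\|\nabla F\|^2\le C\sqrt{T\beta}\,\|\partial_\ell h\|,$$

which is the required bound.

(b) Let $L^0$ be the rotor generator at $V=0$. Put $h_x=(z-L^0)^{-1}(b_x\cdot Y)$ for molecule $x$, and $h^0=\sum_xh_x$. Lemma 1 and the dissipation identity give $\|h_x\|+\|\partial_\ell h_x\|\le C|b_x|$.

The operator $L^0$ commutes with rotations of the laboratory frame. As a function of $\Omega_x$, $h_x$ therefore contains only the ranks present in $Y$. Its $\Omega$-derivatives, and those of $\partial_\ell h_x$, obey the same bound.

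Since $L_R=L^0-T^{-1/2}\nabla V\cdot\partial_\ell$,

$$(z-L_R)h^0=F+T^{-1/2}X,\qquad X=\sum_x\nabla_xV\cdot\partial_\ell h_x.$$

At fixed $\Omega$ the summands of $X$ are independent, so $\|(1-\Pi)X\|^2\le C\beta$. By (15), $\operatorname{Var}\Pi X\le C\beta$. Hence $\|h-Qh^0\|\le C\sqrt{\beta/T}$, and

$$\langle QF,h\rangle=\operatorname{Cov}(F,\Pi h^0)+O(\beta/\sqrt T).$$

Write $b_x\cdot Y=-\Delta\varphi_x$ and $\varphi=\sum_x\varphi_x$. Then $F=\mathcal L\varphi-T^{-1}\nabla V\cdot\nabla\varphi$. By (15), the second term contributes $O(\beta/T)$ to the covariance. The first contributes $\sum_x\langle\nabla\varphi_x,\nabla\Pi h_x\rangle$. This is a sum of one-molecule averages, so it differs from its Haar value by $O(\beta/T)$. The real part of the Haar value is $TG^0$.

(c) For a spherical top with moment of inertia $I$, the generator on rank $l$ is $L^0=i\sqrt{T/I}\,\ell\cdot\hat J-\zeta\mathcal N$. Here $\hat J$ denotes the spin-$l$ matrices. By isotropy, $TG^0=\sum_l\beta^{(l)}\operatorname{Re}s_l$, where $s_l=\langle\mathbf e,(z-L^0)^{-1}\mathbf e\rangle$ for any constant unit vector $\mathbf e\in\mathbb C^{2l+1}$.

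The solutions $(z-L^0)^{-1}\mathbf e$ are bounded in the Gaussian Sobolev space $H^1$. Dividing the equation by $\sqrt T$ shows that every weak limit is annihilated by $\ell\cdot\hat J$. It is therefore of the form $\chi(\ell)\mathbf E(\ell/|\ell|)$, where $\mathbf E$ is the unit vector proportional to the list of real spherical harmonics of rank $l$. We have $\mathbf E\cdot\partial_\ell\mathbf E=0$ and $|\partial_\ell\mathbf E|^2=l(l+1)/|\ell|^2$.

Testing the equation against functions of the same form removes the term in $\sqrt T$ and leaves

$$\big[z+\zeta\mathcal N+\zeta\,l(l+1)/|\ell|^2\big]\chi=\mathbf E\cdot\mathbf e.$$

This equation determines the limit uniquely. Its right side has angular momentum $l$ and squared norm $1/(2l+1)$, so the total centrifugal term is $2l(l+1)/|\ell|^2$. The radial eigenfunctions are $|\ell|^\nu L_j^{(\nu+1/2)}(|\ell|^2/2)$, with eigenvalues $\nu+2j$. The Laguerre integral

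$$\int_0^\infty x^{s-1}e^{-x}L_j^{(a)}(x)\,dx=\Gamma(s)\,\frac{(a-s+1)_j}{j!}$$

shows that their normalized squared overlaps with the constant function are the $p_{lj}$. This gives (3). The argument applies along any convergent sequence of frequencies, so the convergence is uniform. ∎

For $l=1$, the irrational exponent in (c) was found by Wilkinson and Pumir [14].

At low temperatures Lemma 1 is not available. The following bound, a version of the variational principle of transport theory [15], does not need it.

**Lemma 4.** *For all $T$ and $\varepsilon$, and large $N$, $W_{pr}\le C\varepsilon^2\theta$, where $\theta=N^{-1}\sum_x\langle|\nabla Y(\Omega_x)|^2\rangle$.*

*Proof.* Take $f=\sum_\mu(v_\mu/\gamma_\mu)n_\mu$. Then $\langle J,f\rangle=N/W_{pp}$ and $-L^\dagger f=\sum_\mu v_\mu n_\mu+\varepsilon Mf$. The two terms have different degrees, and $Mf$ is linear in $\ell$. Hence

$$\|L^\dagger f\|_-^2\le\frac N{W_{pp}}+\frac{\varepsilon^2}\zeta\sum_\mu\frac{v_\mu^2}{\gamma_\mu^2}\|\sigma_\mu\|^2.$$

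Periodicity gives $|b_x|^2\le\beta_\mu/N\le C\omega_\mu^2/N$, so $\|\sigma_\mu\|^2\le C\theta$. With $h=(-L)^{-1}J$ we have $\|h\|_+^2=N\lambda$. Therefore $\langle J,f\rangle^2\le N\lambda\|L^\dagger f\|_-^2$, which rearranges to the claim. ∎

### Proof of the theorem

For any rates $\tilde G\ge0$, the Cauchy–Schwarz inequality gives

$$\Big[\,\overline{v^2/(\alpha Tr+\tilde G)}\,\Big]^{-1}=\min_{\overline{v\varphi}=1}\overline{(\alpha Tr+\tilde G)\varphi^2}.$$

Subtracting $\alpha T/\overline{v^2/r}$ leaves a quantity that is monotone in $\tilde G$ and lies between

$$1/\overline{v^2/\tilde G}\qquad\text{and}\qquad\overline{\tilde Gv^2/r^2}\big/(\overline{v^2/r})^2. \tag{16}$$

The lower bound follows by minimizing the two terms separately, and the upper bound by taking $\varphi\propto v/r$.

*Part 1.* Insert the bounds of Lemma 3(a) into (11) and pass from sums to integrals. Then (16) and (iii) give (4).

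*Part 2.* By (3), $c\beta\le g\le C\beta$. By Lemma 3(b,c), for any $\delta>0$ and large $T$ all rates lie between $(1-\delta)g/T$ and $(1+\delta)g/T$. The minimum principle shows that $\Phi$ is positive, nondecreasing, and concave. Multiplying $g$ by $1\pm\delta$ therefore changes $\Phi$ by at most that factor, which proves (5). The end values follow by monotone convergence as $y\to0$ and by expansion in $1/y$ as $y\to\infty$.

*Part 3.* Positivity of the relative entropy gives

$$\langle V-\min V\rangle\le-T\ln\int e^{-(V-\min V)/T}d\Omega.$$

Restrict the integral to orientations each within a distance $T$ of a minimizer. By (7), the right side is at most $CNT\ln(1/T)$. Since $|V-V_0|\le C\varepsilon^2N$, condition (6) and Lemma 4 give $w\le CT\ln(1/T)$.

Thus $w(T_1)>0$ exceeds the values of $w$ at both low and high temperatures. Moreover, $\kappa(T_1)$ is bounded independently of $\alpha$, whereas $\kappa\to\infty$ as $T\to0$ and $\kappa(\alpha^{-1/2})\ge c\alpha^{-1/2}$. ∎

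### The role of correlations

All the assumptions can be met without any direct orientational interaction. Place octahedral molecules on a simple cubic lattice with unequal longitudinal and transverse springs, which ensures (i) and (ii). Let $V_0$ be a one-site crystal field whose minima are the aligned orientations and are nondegenerate.

Couple the symmetric central-difference strain at each site to the six rank-4 functions of symmetry $A_{1g}+E_g+T_{2g}$. Then $\beta_\mu\ge c\sum_i\sin^2k_i$, which gives (iii). A small libration has symmetry $T_{1g}$, so it cannot change these functions in first order. This gives (6). The only interaction between orientations is the elastic one, which vanishes in the kinetic limit. Nevertheless $W_{pr}$ has a maximum and the conductivity has a minimum.

The decline has a simple origin. The damping (10) is a force spectrum divided by $T$, and the force cannot keep growing with temperature because the space of orientations is bounded. Lemma 3(b) shows that, for spherical tops, the crystal field and all correlations together alter the rates only by a relative amount $O(T^{-1/2})$.

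The limiting curve $\kappa=\overline{v^2/(\alpha Tr+g/T)}$ also provides a check on the separation made in [1]. Put $y=\alpha Tr/(\alpha Tr+g/T)$ and average over modes with weight $v^2/r$. Then $\langle y\rangle=W_{pp}/W$, and differentiation gives

$$\frac{d\ln\kappa}{d\ln T}=1-\frac{2\langle y^2\rangle}{\langle y\rangle}\le\frac{W_{pr}-W_{pp}}W. \tag{17}$$

In this regime the conductivity can grow only where $W_{pr}$ exceeds $W_{pp}$.

These are results about the model (1), and no fit to the measurements has been attempted. Phonon–phonon scattering and rotational friction enter through baths. The dependence of the force constants on orientation is omitted, although the two-phonon processes it causes were found to matter in CD₄ [6]. Real crystals near melting are not weakly coupled, and they may melt before the asymptotic range of (5) is reached. The theorem shows that a loss of correlation is unnecessary for the effect, but it does not exclude such a contribution in a particular substance.

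## Conclusions

The decline of the phonon–rotation resistance and the growth of the isochoric conductivity have been derived from the Green–Kubo formula for a crystal of interacting rigid molecules at weak translation–rotation coupling. At high temperatures the resistance lies between $c/T^2$ and $C/T$ for any molecular shape. For spherical tops it follows the explicit law (5), which is independent of the orientational potential and gives a range of linear growth of the conductivity. Both the maximum of the resistance and the minimum of the conductivity occur without direct interaction between the orientations.
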